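\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\DIV}{\operatorname{Div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\grad}{\operatorname{grad}}
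\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Optimal Local Well-Posedness for Fluid Vesicle Dynamics]{Optimal Local Well-Posedness for\\ Relaxational Fluid Vesicle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that relaxational fluid vesicle dynamics is locally well-posed, with Lipschitz dependence on the data, for all initial surfaces of class $W^s_p$ without round components, where $2<p<\infty$ and $s\ge 3/2+2/p$. The statement is false for smaller $s$. It is also false if round components are admitted, since then there may be no solution at all.
\end{abstract}
\maketitle

\section*{Introduction}

A fluid vesicle is a closed lipid membrane suspended in water. The membrane flows laterally like a viscous incompressible surface fluid, and it resists bending according to the \emph{Canham--Helfrich energy}
\[
F(\Gamma)=\frac\kappa2\int_\Gamma (H-C_0)^2\,dA .
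\]
Here $H$ is twice the mean curvature, and $\kappa>0$ and $C_0\in\R$ are constants. With $K$ denoting the Gauss curvature, the $L_2$-gradient of $F$ is
\[
\grad F=\kappa\big(\Delta_\Gamma H+H(H^2/2-2K)+C_0(2K-HC_0/2)\big).
\]
In the absence of inertia, a membrane $\Gamma_t$ in a smooth bounded domain $\Omega\subset\R^3$ moves according to
\begin{equation}\label{system}
\begin{aligned}
\Div S=0,\quad \Div u&=0&&\text{in }\Omega\setminus\Gamma_t,\\
\DIV{}^fT+[\![S]\!]\nu_t&=\grad F\,\nu_t&&\text{on }\Gamma_t,\\
V_t=u\cdot\nu_t,\quad[\![u]\!]=0,\quad\DIV u&=0&&\text{on }\Gamma_t,\\
u&=0&&\text{on }\pa\Omega .
\end{aligned}
\end{equation}
The bulk stress is $S=2\mu_bDu-\pi I$, and the fluid part of the surface stress is ${}^fT=2\mu\D u-qP_{\Gamma_t}$. Here $\mu_b,\mu>0$ are the viscosities, $Du$ and $\D u$ are the bulk and surface rates of strain, $\pi$ and $q$ are the pressures, and $P_{\Gamma_t}$ is the tangential projection. Moreover, $\DIV$ is the surface divergence, $\nu_t$ the outer normal, $V_t$ the normal velocity, and $[\![\cdot]\!]$ the outer minus the inner limit. We refer to \cite{L1} for the modeling.

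Lengeler \cite{L1} developed the $L_2$-theory of the stationary part of \eqref{system}. K\"ohne and Lengeler \cite{KL} then proved local well-posedness, with Lipschitz dependence, for initial surfaces that are small $W^{5-4/p}_p$-perturbations of a smooth surface, where $p\in(3,\infty)\setminus\{4\}$. The stability of local minimizers of $F$ was shown in \cite{L2}. Two cases are left open in \cite{KL}: arbitrary initial surfaces in the trace space, and configurations in which some but not all components are round spheres.

For an inextensible curve in a planar Stokes fluid, Garc\'ia-Ju\'arez, Kuo and Mori \cite{GKM} obtained well-posedness for data in the little H\"older class $h^{2,\alpha}$. They use a boundary integral equation and the Fredholm theory for the tension from \cite{KLMR}. Membranes with inertia and without bulk fluid are treated at high Sobolev regularity in \cite{WZZ,ALP}. Results at critical regularity are known for the Peskin problem, which has neither bending, nor membrane viscosity, nor a surface constraint; see \cite{GHKMZ}.

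In this article we lower the exponent $5-4/p$ to
\[
s_p:=\frac32+\frac2p,
\]
remove the smallness assumption, and prove that $s_p$ is optimal. We also settle the second open case, in the negative. The exponent is explained by the two viscosities. A bump of width $\lambda$ and curvature $k$ that moves with speed $w$ dissipates about $\mu_b\lambda w^2$ in the bulk and $\mu\lambda^2k^2w^2$ in the membrane. These rates balance if the height of the bump is of order $\lambda^{3/2}$, and such a bump has size one in $W^{s_p}_p$.

As in \cite{GKM,KLMR}, we eliminate the bulk fluid by a single layer potential. The remaining unknown is the whole surface stress tensor. The main point is that it solves an equation between two spaces that do not depend on the surface, and that this equation is meaningful for surfaces of class $W^{s_p}_p$. Several tools are borrowed: Bony's paraproducts \cite{Bony}, used in the spirit of Alinhac's good unknown \cite{Al}; the gain of regularity from reparametrization invariance, as in Ebin and Marsden \cite{EM}; time weights, as in \cite{PS,KPW}; and the error estimate for Lipschitz semigroups from the theory of conservation laws \cite{Br}.

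Section \ref{sec:main} states the results. In Section \ref{sec:ref} we rewrite the stationary problem on a fixed surface, and in Section \ref{sec:lin} we solve it and derive maximal regularity. Section \ref{sec:con} contains the fixed point argument, and Section \ref{sec:opt} the two negative results. Some estimates for products and for pseudo-differential operators are collected in the appendices.

We close with notation. Throughout, $\Gamma\subset\Omega$ is a smooth closed embedded surface with components $\Gamma^1,\dots,\Gamma^m$, outer normal $\nu$, and inclusion map $\iota$. Covariant derivatives, the pairing $\langle\cdot,\cdot\rangle$, and the identification of covariant with contravariant tensors refer to the metric of $\Gamma$. For all $t\in\R$, including integers, we write $W^t_p:=B^t_{pp}$ with norm $\|\cdot\|_t$, and $H^t:=W^t_2$. The Sobolev spaces are $H^k_p$, and $C^{1/2}$, $C^{3/2}$ are H\"older spaces. Function spaces are over $\Gamma$ unless stated otherwise. Standard facts on these spaces and on pseudo-differential operators may be found in \cite{BCD,RS,Ta}.

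\section{Main results}\label{sec:main}

Let $2<p<\infty$. Choose $\gamma>0$ such that $(x,d)\mapsto x+d\,\nu(x)$ is a diffeomorphism from $\Gamma\times(-\gamma,\gamma)$ onto a subset of $\Omega$. For $h:\Gamma\to(-\gamma,\gamma)$ put $X_h:=\iota+h\nu$ and $\Gamma_h:=X_h(\Gamma)$.

For a closed surface $\Sigma\subset\Omega$ of class $H^4_p\subset C^3$ let
\begin{gather*}
V(\Sigma):=\{u\in H^1_0(\Omega,\R^3)\,|\,\Div u=0,\ P_\Sigma u\in H^1(\Sigma),\ \DIV u=0\text{ on }\Sigma\},\\
\mathcal B_\Sigma(u,\phi):=2\mu_b\int_\Omega Du:D\phi\,dx+2\mu\int_\Sigma\D u:\D\phi\,dA .
\end{gather*}
By Korn's inequalities there is exactly one $u_\Sigma\in V(\Sigma)$ with
\begin{equation}\label{weak}
\mathcal B_\Sigma(u_\Sigma,\phi)=-\int_\Sigma\grad F\,\phi\cdot\nu_\Sigma\,dA\qquad\text{for all }\phi\in V(\Sigma).
\end{equation}
This is the weak form of the stationary part of \eqref{system}; see \cite{L1}.

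\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{system} on $[0,T]$ is a function
\[
h\in C([0,T],W^{s_p}_p)\cap L_{p,loc}((0,T],H^4_p)\cap H^1_{p,loc}((0,T],H^1_p)
\]
with $|h|<\gamma$ such that, for almost all $t$, the normal velocity of $\Gamma_t:=\Gamma_{h(t)}$ is $u_{\Gamma_t}\cdot\nu_t$.
\end{definition}

The solutions considered in \cite{KL} are solutions in this sense.

\begin{theorem}\label{thm:main}
Let $s\ge s_p$ and $h_*\in W^s_p$ with $|h_*|<\gamma$. Assume that no component of $\Gamma_{h_*}$ is a round sphere. Then there are $\epsilon,T>0$ such that for every $h_0\in\bar B_\epsilon(h_*)\subset W^s_p$ the system \eqref{system} has a unique solution $h$ on $[0,T]$ with $h(0)=h_0$. It is smooth on $(0,T]\times\Gamma$ and solves \eqref{system} classically for $t>0$. The map
\[
\bar B_\epsilon(h_*)\to C([0,T],W^s_p),\qquad h_0\mapsto h,
\]
is Lipschitz continuous. If $s>7/2-3/p$, it is also Lipschitz continuous into
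\[
H^1_p((0,T),W^{s-3+3/p}_p)\cap L_p((0,T),W^{s+3/p}_p).
\]
\end{theorem}

For $s=5-4/p$ and $h_*=0$, the last space is the class of height functions in \cite{KL}. Every closed embedded surface of class $W^s_p$ in $\Omega$ can be written as $\Gamma_{h_*}$. Indeed, its mollification at a small scale $\delta$ lies at distance $O(\delta^{3/2})$ and has a tubular neighbourhood of width at least $c\,\delta^{1/2}$. So the theorem covers arbitrary initial surfaces in this class. In particular, it gives existence and uniqueness for surfaces of class $H^2_4$, and for surfaces of class $C^{1,\alpha}$ with $\alpha>1/2$, which need not have a curvature at all.

The next two theorems show that neither hypothesis can be dropped.

\begin{theorem}\label{thm:sharp}
Let $1\le s<s_p$, and assume that no component of $\Gamma$ is a round sphere. Then there are no $\delta,T,\Lambda>0$ with the following property: every smooth $h_0$ with $\|h_0\|_s+\|h_0\|_{C^1}<\delta$ has a solution on $[0,T]$, and any two of these solutions satisfy
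\begin{equation}\label{lip}
\|h(t)-\bar h(t)\|_s\le\Lambda\|h_0-\bar h_0\|_s\qquad(0\le t\le T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:spheres}
\emph{(i)} For every $h_0\in W^{s_p}_p$ with $|h_0|<\gamma$ there is at most one solution, whether or not $\Gamma_{h_0}$ has round components.

\emph{(ii)} Let $x_0\in\Omega\setminus\Gamma$ be a point with $Du_\Gamma(x_0)\neq0$. Then, for all sufficiently small $\varrho>0$, there is no solution with initial surface $\Gamma\cup\pa B_\varrho(x_0)$ on any time interval.
\end{theorem}

Points $x_0$ as in (ii) exist whenever $\Gamma$ is not an equilibrium. If $\Gamma$ is connected, they exist outside the vesicle, since otherwise $u_\Gamma$ would vanish there, hence on $\Gamma$, and hence everywhere by \eqref{weak}. If all components are round, then $u_\Gamma=0$, and (i) recovers the trivial case of \cite{KL}. Part (ii) agrees with the formal theory of nearly spherical vesicles in an ambient flow, where the tension diverges as the excess area tends to zero \cite{Se}.

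Note that Theorem \ref{thm:sharp} disproves well-posedness with Lipschitz dependence. We make no claim about existence or uniqueness for individual data below $s_p$.

\section{Reformulation}\label{sec:ref}

Fix a set $\cI\subset\{1,\dots,m\}$; it will index the round components. For a $C^1$-embedding $X:\Gamma\to\Omega$ let $g:=dX^TdX$, let $J\,dA$ be the area element of $g$, let $\nu_X$ be the normal, and put $g_i:=1_{\Gamma^i}\,g$. For $U:\Gamma\to\R^3$ and symmetric $2$-tensors $\sigma$ define
\begin{gather*}
E(X)U:=\operatorname{sym}(dX^TdU),\qquad E^*(X)\sigma:=-(\sigma^{\alpha\beta}\pa_\alpha X)_{;\beta},\\
\cC(X)\sigma:=\frac1{2\mu J}\Big(g\sigma g-\frac12(g:\sigma)g\Big)+\sum_{i\in\cI}\langle\sigma,g_i\rangle g_i .
\end{gather*}
For $f\in H^{-1/2}$ put $G(X)f:=u\circ X$, where $u\in H^1_0(\Omega)$ solves
\[
-\mu_b\Delta u+\nabla\pi=X_\#f,\qquad\Div u=0,\qquad\langle X_\#f,\phi\rangle:=\langle f,\phi\circ X\rangle .
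\]
Then $\langle Gf,f\rangle=\mu_b\|\nabla u\|_{L_2}^2$. We study the system
\begin{equation}\label{stat}
U=G(X)\big(f-E^*(X)\sigma\big),\qquad E(X)U=\cC(X)\sigma
\end{equation}
for the membrane velocity $U$ and the surface stress $\sigma$. It is equivalent to
\[
L(X)\sigma=EGf,\qquad\text{where }L(X):=\cC+EGE^* .
\]
The finite rank term in $\cC$ removes the gauge freedom of $q$ on round components.

We work in two settings. The second is needed only for Theorem \ref{thm:sharp}.
\begin{itemize}
\item[(I)] $2<p<\infty$, \ $1/2<r<\min\{1,1/2+2/p\}$, \ $\X:=W^{s_p}_p(\Gamma,\R^3)$.
\item[(II)] The integrability exponent is $2$, \ $r=1/2$, \ $\X:=B^{3/2}_{\infty,1}(\Gamma,\R^3)$.
\end{itemize}
In both cases $\X\subset C^{3/2}$, and smooth maps are dense in $\X$.

Let $\Def v$ be the symmetrized covariant derivative of a tangential field $v$ on $\Gamma$. This operator has injective symbol. Hence the $L_2$-orthogonal projection $\cQ$ onto its range, and the projection $\cP:=I-\cQ$ onto the divergence-free tensors, are classical pseudo-differential operators of order zero; cf.\ \cite{BE}. Let $\cZ$ and $\cY$ be the spaces of symmetric tensors with the norms
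\begin{align*}
\|\sigma\|_\cZ&:=\|\cP\sigma\|_{r-1/2}+\|\cQ\sigma\|_r\simeq\|\sigma\|_{r-1/2}+\|\Div\sigma\|_{r-1},\\
\|e\|_\cY&:=\|\cP e\|_{r-1/2}+\|\cQ e\|_{r-1}.
\end{align*}
Then $\|e+\Def v\|_\cY\le c(\|e\|_{r-1/2}+\|v\|_r)$. Smooth tensors are dense in both spaces, and the pairing $\langle e,\sigma\rangle$ is continuous on $\cY\times\cZ$. In setting (II) we have $\cY=\cZ'$.

\begin{lemma}\label{lem:E}
In both settings $E$ and $E^*$ extend to bounded bilinear maps with
\begin{align*}
\|E(X)U\|_\cY&\le c\|X\|_\X\|U\|_r,\\
\|E^*(X)\sigma\|_{r-1}&\le c\|X\|_{C^1}\|\sigma\|_\cZ+c\|X\|_\X\|\sigma\|_{r-1/2}.
\end{align*}
\end{lemma}

The proof is given in Appendix \ref{app:prod}. By density, $\langle EU,\sigma\rangle=\langle U,E^*\sigma\rangle$.

\begin{lemma}\label{lem:G}
In setting \emph{(I)} the map $X\mapsto G(X)\in\cL(W^{r-1}_p,W^r_p)$ is analytic on the set of embeddings in $\X$. In setting \emph{(II)} it is analytic with respect to the $C^1$-norm near $\iota$. For smooth $X$, the operator $G(X)$ is a classical pseudo-differential operator with principal symbol
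\begin{equation}\label{symbol}
\frac{2I-\nu_X\otimes\nu_X-\hat\xi\otimes\hat\xi}{4\mu_bJ|\xi|_g},\qquad\hat\xi:=\frac{dX\,g^{-1}\xi}{|\xi|_g}.
\end{equation}
\end{lemma}

\begin{proof}
Put $t:=r-1+1/p$. Then $|t|<1/2$ in (I), and $t=0$ in (II). Fix an embedding $X_0\in\X$. The trace $u\mapsto u\circ X_0$ is bounded from $W^{a+1/p_1}_{p_1}(\R^3)$ to $W^a_{p_1}$ for $0<a<1$ and $1<p_1<\infty$; see \cite{JW}. So it maps $W^{t+1}_p(\R^3)$ to $W^r_p$, and by duality $(X_0)_\#$ maps $W^{r-1}_p$ to $W^{t-1}_p(\R^3)$.

By local flattening we construct a linear operator $\mathcal E$ that extends functions from $X_0(\Gamma)$ to functions supported in a fixed compact subset of $\Omega$, and that is bounded in $C^1$ and in $C^{3/2}$. For small $Y$ let $\Phi:=\mathrm{id}+\mathcal EY$, so that $\Phi\circ X_0=X_0+Y$. If $(u,\pi)$ belongs to $X_0+Y$, then $(\tilde u,\tilde\pi):=(u,\pi)\circ\Phi$ satisfies
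\begin{align*}
-\mu_b\Delta\tilde u+\nabla\tilde\pi&=(X_0)_\#f+\Div\big(\mu_b\nabla\tilde u\,(a-I)-\tilde\pi(b-I)\big),\\
\Div\tilde u&=(I-b):\nabla\tilde u,
\end{align*}
where $b:=\operatorname{cof}\nabla\Phi$ and $a:=b^Tb/\det\nabla\Phi$. The fields $a-I$ and $b-I$ have compact support and vanish for $Y=0$. They are analytic in $Y$ as maps $C^{3/2}\to C^{1/2}$ and $C^1\to C^0$. Multiplication by $C^{1/2}$-functions is bounded on $W^t_p(\R^3)$.

Consider the solution operator of the Stokes system in $\Omega$, where the mean of the prescribed divergence is subtracted and the pressure has mean zero. In the interior it differs from the whole space operator by an operator with smooth kernel. So it maps data in $W^{t-1}_p\times W^t_p$ with fixed compact support to $W^{t+1}_{p,loc}\times W^t_{p,loc}$. With a suitable cut-off function $\chi$, the field $z:=\chi(\nabla\tilde u,\tilde\pi)$ therefore solves an equation $z=z_0+\mathcal K(Y)z$. Here $z_0$ depends only on $f$, and $\mathcal K(Y)$ is analytic in $Y$ with $\mathcal K(0)=0$, both on $L_2$ and on $W^t_p$. The Neumann series converges in both spaces. Since $G(X_0+Y)f=\tilde u\circ X_0$, the first two claims follow.

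For smooth $X$ we obtain \eqref{symbol} by integrating the symbol $(I-\zeta\otimes\zeta/|\zeta|^2)/(\mu_b|\zeta|^2)$ of the Stokeslet over the normal frequency.
\end{proof}

It follows that $L(X)\in\cL(\cZ,\cY)$ depends smoothly on $X$.

\section{Linear Analysis}\label{sec:lin}

In this section we are in setting (I). Let $\cX\subset\X$ be the set of embeddings into $\Omega$ such that $X(\Gamma^i)$ is not a round sphere for $i\notin\cI$. Round spheres are characterized by equality in the isoperimetric inequality, so $\cX$ is open.

\subsection{The stationary system}

\begin{proposition}\label{prop:L}
For every $X\in\cX$ the operator $L(X):\cZ\to\cY$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Step 1: $L(X)$ is a Fredholm operator of index zero.} For smooth $X$ we have
\begin{equation}\label{Esmooth}
EU=\Def(dX^TU)-\nabla^2X\cdot U .
\end{equation}
Hence $\cP E$ and $E^*\cP$ have order zero, so that $\cP E:W^r_p\to\cY$ and $E^*\cP:\cZ\to W^{r-1}_p$ are compact. By Lemma \ref{lem:E} and density, this holds for all $X\in\X$. The operators $\cC\cQ$ and $\cQ\cC$ are compact from $\cZ$ to $\cY$ by Rellich's theorem. Up to a compact operator, $L$ is thus the direct sum of
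\[
L_0:=\cP\cC\cP\ \text{ on }\cP W^{r-1/2}_p\qquad\text{and}\qquad L_1:=\cQ EGE^*\cQ:\cQ W^r_p\to\cQ W^{r-1}_p .
\]
Let $\mathsf D:=(1+\nabla^*\nabla)^{1/2}$. The operator $\cP\mathsf D\cP+\cQ\mathsf D\cQ$ is elliptic and positive, so both of its blocks are invertible. It therefore suffices to show that $P_0:=L_0+\cQ$ and $P_1:=L_1+\cP\mathsf D\cP$ are Fredholm operators of index zero.

For smooth $X$ these are pseudo-differential operators of orders $0$ and $1$. Their principal symbols depend only on $dX$, and they are positive definite. Indeed, the symbol of $\cP$ projects onto the span of $\xi^\perp\otimes\xi^\perp$. This tensor has rank one, so it is not a multiple of $g^{-1}$. On the range of the symbol of $\cQ$, the map $\sigma\mapsto dX\sigma\xi$ is injective, and \eqref{symbol} is positive definite. We now approximate $X$ in $\X$ by smooth embeddings and apply Lemma \ref{lem:psdo}.

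\emph{Step 2: $L(X)$ is injective.} Let $L\sigma=0$. Then
\[
\langle\cC\sigma,\sigma\rangle+\langle GE^*\sigma,E^*\sigma\rangle=0,
\]
and both terms are nonnegative. From the first we get $\sigma=qJg^{-1}$ with $q\in L_2$, and $\int_{\Gamma^i}qJ\,dA=0$ for $i\in\cI$. From the second, $X_\#E^*\sigma$ is the gradient of a function that is locally constant in $\Omega\setminus X(\Gamma)$. Hence there are constants $c_i$ with
\begin{equation}\label{kernel}
\int_{\Gamma^i}qJ\,g^{-1}:E(X)\Phi\,dA=c_i\int_{\Gamma^i}J\,\nu_X\cdot\Phi\,dA\qquad\text{for all }\Phi\in C^1 .
\end{equation}
Let $X_n$ be a mollification of $X$ at scale $1/n$. For a smooth tangential field $v$ take $\Phi_n:=J_n^{-1}dX_n\,v$. Then $J_ng_n^{-1}:E(X_n)\Phi_n=\Div v$. Moreover,
\[
\|dX-dX_n\|_{L_2}\,\|d\Phi_n\|_{L_\infty}\le c\,n^{-1/2-2/p}\,n^{1/2}\to0,
\]
and $\nu_X\cdot\Phi_n\to0$ uniformly. So \eqref{kernel} gives $\int_{\Gamma^i}q\Div v\,dA=0$, and $q$ is constant on $\Gamma^i$.

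If this constant is not zero, then $i\notin\cI$, and \eqref{kernel} says that the $C^{3/2}$-surface $X(\Gamma^i)$ has constant mean curvature in the weak sense. It is then smooth by elliptic regularity, and round by Alexandrov's theorem. This contradicts $X\in\cX$.
\end{proof}

Thus \eqref{stat} has a unique solution $(U,\sigma)\in W^r_p\times\cZ$ for every $f\in W^{r-1}_p$. We write $U=M(X)f$. The operator
\[
M=G-GE^*L^{-1}EG
\]
depends smoothly on $X\in\cX$. By uniqueness it does not depend on the choice of $r$.

\begin{lemma}\label{lem:equiv}
Let $X\in\cX\cap H^4_p$, and assume that $X(\Gamma^i)$ is round for all $i\in\cI$. Put $\Sigma:=X(\Gamma)$ and $f:=-J(\grad F\circ X)\nu_X$. Then $M(X)f=u_\Sigma\circ X$.
\end{lemma}

\begin{proof}
Let $u$ be the Stokes flow with force $X_\#(f-E^*\sigma)$, so that $U=u\circ X$. Since $EU=\cC\sigma\in L_2$, formula \eqref{Esmooth} and Korn's inequality give $P_\Sigma u\in H^1(\Sigma)$. The function $(\DIV u)\circ X=g^{-1}:\cC\sigma$ vanishes on $\Gamma^i$ for $i\notin\cI$. For $i\in\cI$ it equals the constant $2\langle\sigma,g_i\rangle$. This constant is zero, because on a round component $\int\DIV u=-H\int u\cdot\nu_\Sigma=0$. Hence $u\in V(\Sigma)$, and
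\[
\sigma=J\big(2\mu\,g^{-1}(EU)g^{-1}-q\,g^{-1}\big)
\]
for some $q\in L_2$. For $\phi\in V(\Sigma)$ we approximate the tangential part of $\phi\circ X$ in $H^1$ and its normal part in $H^{1/2}$. This gives $\langle E^*\sigma,\phi\circ X\rangle=2\mu\int_\Sigma\D u:\D\phi\,dA$. So $u$ solves \eqref{weak}.
\end{proof}

\subsection{Higher regularity}

Put $\ell_p:=\max\{1,1/2+2/p\}$. We call a pair $(s,\rho)$ \emph{admissible} if
\[
s\ge s_p,\qquad\rho>1/2,\qquad s-\rho>\ell_p .
\]
The condition on $r$ in (I) says precisely that $(s_p,r)$ is admissible.

The tangential fields $Z_j:=\nu\times e_j$, $j=1,2,3$, are divergence-free, and $\sum_jZ_j^2=\Delta_\Gamma$. Let $\psi^j_\tau$ be their flows and $\delta^j_\tau f:=f\circ\psi^j_\tau-f$. For $t\in\R$, $0<\theta<1$ and $\tau_0>0$ we have
\begin{equation}\label{norms}
\begin{aligned}
\|f\|_{t+1}&\simeq\|f\|_t+\sum_j\|Z_jf\|_t,\\
\|f\|_{t+\theta}&\simeq\|f\|_t+\sum_j\Big(\int_0^{\tau_0}\|\delta^j_\tau f\|_t^p\,\frac{d\tau}{\tau^{1+\theta p}}\Big)^{1/p}.
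\end{aligned}
\end{equation}
To see this, write $f=(1-\Delta_\Gamma)^{-1}(f-\sum_jZ_j^2f)$. The operator $(1-\Delta_\Gamma)^{-1}Z_j^2$ is bounded on $W^t_p$, and it maps the domain $D(Z_j)\subset W^t_p$ to $W^{t+1}_p$. Now interpolate, noting that the $j$-th integral describes the space $(W^t_p,D(Z_j))_{\theta,p}$.

\begin{lemma}\label{lem:reg}
For admissible $(s,\rho)$ the map
\[
M:\cX\cap W^s_p\to\cL(W^{\rho-1}_p,W^\rho_p)
\]
is locally Lipschitz continuous, and $\sigma\in W^{\rho-1/2}_p$ depends boundedly on $f\in W^{\rho-1}_p$ if $X$ is smooth. For $k\in\mathbb N$, the pair $(U,\sigma)\in W^{r+k}_p\times W^{r+k-1/2}_p$ is a smooth function of $(X,f)\in(\cX\cap W^{s_p+k}_p)\times W^{r+k-1}_p$.
\end{lemma}

\begin{proof}
We can choose $r$ as in (I) and $\theta\ge0$ such that $\rho=r+\theta$ and $s\ge s_p+\theta$. Consider the smooth map
\[
\mathcal N:\cX\times W^{r-1}_p\to W^r_p\times W^{r-1/2}_p,\qquad z=(X,f)\mapsto(U,\,dX\sigma\,dX^T).
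\]
The flows $\psi=\psi^j_\tau$ preserve $dA$, and pull-back by $\psi$ preserves $\cZ$ and the form of \eqref{stat}. By uniqueness, $\mathcal N(z\circ\psi)=\mathcal N(z)\circ\psi$. If $z$ has one more derivative, we may differentiate in $\tau$ and obtain
\begin{equation}\label{commute}
Z_j\mathcal N(z)=\mathcal N'(z)Z_jz .
\end{equation}
By \eqref{norms} and induction, $\mathcal N$ remains smooth when all orders are raised by $k$. So we may assume $0<\theta<1$.

Let $z,\bar z$ be close to a given point, and let $\tau_0$ be small. The local bounds for $\mathcal N'$ and $\mathcal N''$ give, in the norms belonging to $\theta=0$,
\[
\|\delta^j_\tau(\mathcal N(z)-\mathcal N(\bar z))\|\le c\|\delta^j_\tau(z-\bar z)\|+c\|z-\bar z\|\,\|\delta^j_\tau z\|\qquad(0<\tau\le\tau_0).
\]
By \eqref{norms}, $\mathcal N$ is locally Lipschitz continuous when all orders are raised by $\theta$. We apply this near $(X,0)$ and use linearity in $f$.
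\end{proof}

\subsection{Maximal regularity}

Let $\cO^s:=\{h\in W^s_p\,|\,|h|<\gamma,\ X_h\in\cX\}$. From now on $g$, $J$ and $\nu_h$ belong to $X_h$, and $n_h:=\nu_h/(\nu\cdot\nu_h)$. The elastic force $f(h):=-J(\grad F\circ X_h)\nu_h$ has the form
\begin{equation}\label{force}
\begin{gathered}
f(h)=-a(h)\nabla^4h+b(h),\\
a(h)\nabla^4h=\kappa J(\nu\cdot\nu_h)\,g^{\alpha\beta}g^{\gamma\delta}h_{;\alpha\beta\gamma\delta}\,\nu_h .
\end{gathered}
\end{equation}
With $z:=(h,\nabla h)$, the remainder $b(h)$ is a finite sum of contractions of
\begin{equation}\label{bform}
\Xi(x,z)\otimes\nabla^{j_1}z\otimes\dots\otimes\nabla^{j_k}z,\qquad k\ge0,\quad1\le j_i\le2,\quad\textstyle\sum_ij_i\le3,
\end{equation}
with smooth functions $\Xi$. We consider the equation
\begin{equation}\label{evol}
\pa_th=\cV(h):=n_h\cdot M(X_h)f(h)=-A(h)h+N(h),
\end{equation}
where $A(h):=n_h\cdot M(X_h)a(h)\nabla^4$ and $N(h):=n_h\cdot M(X_h)b(h)$.

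\begin{lemma}\label{lem:A}
Let $(s,\rho)$ be admissible. Then $A:\cO^s\to\cL(W^{\rho+3}_p,W^\rho_p)$ is locally Lipschitz continuous. For each $h\in\cO^s$, the operator $A(h)$ with domain $W^{\rho+3}_p$ has maximal $L_p$-regularity in $W^\rho_p$ on bounded intervals.
\end{lemma}

\begin{proof}
The algebra $W^{s-1}_p\subset C^{1/2}$ acts by multiplication on $W^t_p$ for $-1/2<t\le s-1$. This range contains $\rho-1$ and $\rho$, so the first claim follows from Lemma \ref{lem:reg}.

Let $h$ be smooth. The symbol of $E^*$ takes tangential values, and \eqref{symbol} preserves the tangent plane. So $n_h\cdot GE^*$ has order $-1$. By Lemma \ref{lem:reg}, the operator $A(h)-n_h\cdot G\,a(h)\nabla^4$ maps $W^{\rho+3}_p$ to $W^{\rho+1/2}_p$, and hence it is compact into $W^\rho_p$. The principal symbol of $n_h\cdot G\,a(h)\nabla^4$ is $\kappa|\xi|_g^3/(4\mu_b)$. By approximation and Lemma \ref{lem:psdo}, $-A(h)$ generates an analytic semigroup on $W^\rho_p$ for every $h\in\cO^s$.

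The same holds with any $\rho'\in(\max\{1/2,\rho-3\},\rho)$ in place of $\rho$. By the theorem of Da Prato and Grisvard \cite{DG}, a generator of an analytic semigroup on a space $E_0$, with domain $E_1$, has maximal $L_p$-regularity in $(E_0,E_1)_{\theta,p}$ for $0<\theta<1$. Since $W^\rho_p=(W^{\rho'}_p,W^{\rho'+3}_p)_{\theta,p}$ for a suitable $\theta$, the proof is complete.
\end{proof}

\section{Contraction}\label{sec:con}

\begin{lemma}\label{lem:N}
Let $(s,\rho)$ be admissible and $h_*\in\cO^s$. There are $c,\delta_0>0$ such that for all $h,\bar h\in W^{\rho+3}_p$ in a $W^s_p$-neighbourhood of $h_*$ we have $\|N(h)\|_\rho\le c(1+\|h\|_{\rho+3-\delta_0})$ and
\[
\|N(h)-N(\bar h)\|_\rho\le c\|h-\bar h\|_{\rho+3-\delta_0}+c\big(1+\|h\|_{\rho+3}+\|\bar h\|_{\rho+3}\big)\|h-\bar h\|_s .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg} it suffices to prove these bounds for $b$ in $W^{\rho-1}_p$. Choose $\delta_0\le1/4$ such that $t:=\rho-1/2-2\delta_0>0$. Then $t\ge\rho-1$. We apply Lemma \ref{lem:prod} with $n=\rho+2-\delta_0$ to the products \eqref{bform}, counting $\Xi(x,z)$ as a factor without derivatives. This factor is controlled by Moser's estimate $\|\Xi(\cdot,z)\|_n\le c(1+\|z\|_n)$, and $\|z\|_{C^{1/2}}\le c\|h\|_s$. For the difference we telescope the product and write $\Xi(x,z)-\Xi(x,\bar z)=\tilde\Xi(x,z,\bar z)(z-\bar z)$.
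\end{proof}

\begin{proposition}\label{prop:evol}
Let $\cI$ be arbitrary, $s\ge s_p$ and $h_*\in\cO^s$. Then the assertions of Theorem \ref{thm:main} on $h$ hold for equation \eqref{evol}. Uniqueness holds among functions with values in $\cO^{s_p}$ that have the regularity in Definition \ref{def:sol}. If $h_0$ is smooth, then $h$ is smooth up to $t=0$.
\end{proposition}

\begin{proof}
\emph{Existence.} Since $p>2$, we have $\ell_p<3-3/p$. So we can choose $\rho$ such that
\begin{equation}\label{choice}
(s,\rho)\text{ is admissible and }s-\rho\le3-3/p .
\end{equation}
Then $\beta:=p-1-p(s-\rho)/3$ lies in $[0,p-1)$. For $s>7/2-3/p$ we may take $\rho=s-3+3/p$, that is, $\beta=0$. Let
\begin{align*}
\F(T)&:=L_p((0,T),t^\beta dt;W^\rho_p),\\
\E(T)&:=\{h\in L_p((0,T),t^\beta dt;W^{\rho+3}_p)\,|\,\pa_th\in\F(T)\}.
\end{align*}
The trace space of $\E(T)$ is $(W^\rho_p,W^{\rho+3}_p)_{1-(1+\beta)/p,p}=W^s_p$, and $\E(T)\subset C([0,T],W^s_p)$. We include the supremum norm in the norm of $\E(T)$. Maximal $L_p$-regularity implies maximal regularity with the weight $t^\beta$; see \cite{PS}. So, by Lemma \ref{lem:A}, the map
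\[
\E(T)\to\F(T)\times W^s_p,\qquad h\mapsto(\pa_th+A(h_*)h,\,h(0)),
\]
is an isomorphism, and its inverse is bounded uniformly in $T\le1$. Let $h^*$ be the preimage of $(0,h_*)$, and put $Q(h):=(A(h_*)-A(h))h+N(h)$.

As $T\to0$, the weighted $L_p(W^{\rho+3}_p)$-norm of $h^*$ tends to zero. So do $\sup_{t\le T}\|h^*(t)-h_*\|_s$ and $\|Q(h^*)\|_{\F(T)}$. We use Lemmas \ref{lem:A} and \ref{lem:N} together with $\|\cdot\|_{\rho+3-\delta_0}\le\delta\|\cdot\|_{\rho+3}+c_\delta\|\cdot\|_s$. For small $\delta$ and $h,\bar h\in\bar B_\delta(h^*)\subset\E(T)$ this gives
\[
\|Q(h)-Q(\bar h)\|_{\F(T)}\le c\big(\delta+o(1)\big)\|h-\bar h\|_{\E(T)}\qquad(T\to0).
\]
Choose first $\delta$, and then $T$ and $\epsilon$, small. The map sending $h$ to the preimage of $(Q(h),h_0)$ is then a contraction of $\bar B_\delta(h^*)$ with constant $1/2$. Its fixed point solves \eqref{evol} and is Lipschitz continuous in $h_0\in\bar B_\epsilon(h_*)$.

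\emph{Uniqueness.} Take $h_*=h(0)$. Every solution $h\in\E(T)$ lies in the above ball after $T$ has been decreased. Restarting at later times, we obtain uniqueness in $\E(T)$. Now let $(s_p,r)$ satisfy \eqref{choice}, and let
\[
h\in C([0,T],\cO^{s_p})\cap L_{p,loc}((0,T],W^{r+3}_p)\cap H^1_{p,loc}((0,T],W^r_p)
\]
solve \eqref{evol}. For $t_0>0$ the function $h(t_0+\cdot)$ belongs to the space $\E$ for $(s_p,r)$, because $\beta\ge0$. So it is the constructed solution with initial value $h(t_0)$. Let $t_0\to0$. By continuous dependence, $h$ agrees with the constructed solution on an initial interval, and then on $[0,T]$.

This class contains the class of Definition \ref{def:sol}, since $r<1$. Finitely many pairs $(s,\rho)$ satisfying \eqref{choice} admit a common choice $r\le\rho$, so the solutions constructed for different pairs coincide.

\emph{Smoothness.} Fix $\ell:=s-\rho<3-3/p$, and put $\delta_1:=3-3/p-\ell>0$. Away from $t=0$ the weight is irrelevant, so $h\in C((0,T],W^{s+\delta_1}_p)$. We apply the existence part to $(s+\delta_1,\rho+\delta_1)$ along compact pieces of the trajectory. By uniqueness, $h\in C((0,T],W^{s+2\delta_1}_p)$, and so on. If $h_0$ is smooth, the same argument applies at $t=0$. Smoothness in time follows from \eqref{evol} and the last part of Lemma \ref{lem:reg}.
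\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:spheres}\,(i)]
Given $h_0$, let $\cI$ index the round components of $\Gamma_{h_0}$. Every $u\in V(\Sigma)$ satisfies $\int u\cdot\nu_\Sigma=\int Hu\cdot\nu_\Sigma=0$ on each component of $\Sigma$. So any solution of \eqref{system} conserves the area and the enclosed volume of each component. By the isoperimetric inequality, the round components of $\Gamma_{h(t)}$ are exactly those indexed by $\cI$. By Lemma \ref{lem:equiv}, $h$ solves \eqref{evol}. Hence it is unique by Proposition \ref{prop:evol}.

If $\cI=\emptyset$, then conversely the solution of \eqref{evol} solves \eqref{system}, again by Lemma \ref{lem:equiv}. For $t>0$ the fields $U$ and $\sigma$ are smooth by Lemma \ref{lem:reg}. So $q$ is smooth, and $(u,\pi)$ is a single layer potential with smooth density. It is therefore smooth up to $\Gamma_t$ from either side.
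\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Wrinkles}

Here we prove Theorem \ref{thm:sharp}, so $\cI=\emptyset$. Membrane viscosity makes steep wrinkles flatten slowly, while shallow wrinkles disappear quickly. We show that this is incompatible with \eqref{lip}. No stability analysis is needed, because \eqref{lip} itself forces solutions to follow approximate solutions. We only have to compute the vector field $\cV$ on wrinkles. The first two lemmas use setting (II).

\begin{lemma}\label{lem:coercive}
For every $K_0$ there are $\delta,c>0$ such that
\[
\langle L(X)\sigma,\sigma\rangle\ge c\|\sigma\|_\cZ^2\qquad\text{if }\|X\|_\X\le K_0\text{ and }\|X-\iota\|_{C^1}\le\delta .
\]
Consequently $L(X)^{-1}$, and each derivative of $M:\X\to\cL(H^{-1/2},H^{1/2})$, is bounded on this set.
\end{lemma}

\begin{proof}
Otherwise there are $X_n\to\iota$ in $C^1$, bounded in $\X$, and $\sigma_n$ with $\|\sigma_n\|_\cZ=1$ and $\langle L(X_n)\sigma_n,\sigma_n\rangle\to0$. Then $\sigma_n=q_nI+o(1)$ in $L_2$. Since $\Div\sigma_n$ is bounded in $H^{-1/2}$, the sequence $\nabla q_n$ is precompact in $H^{-1}$. So $\sigma_n\to\sigma=qI$ in $L_2$ along a subsequence.

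The forces $f_n:=E^*(X_n)\sigma_n$ are bounded in $H^{-1/2}$ and converge weakly to $E^*(\iota)\sigma=-\nabla q-qH\nu$. By Lemma \ref{lem:G} we have $\langle G(\iota)f_n,f_n\rangle\to0$. Hence $G(\iota)E^*(\iota)\sigma=0$, and $\sigma=0$ as in Step 2 of the proof of Proposition \ref{prop:L}. So $f_n\to0$ in $H^{-1}$. G\aa rding's inequality for \eqref{symbol} then gives $f_n\to0$ in $H^{-1/2}$.

By Lemma \ref{lem:E}, $E^*(X_n-\iota)\sigma_n\to0$ in $H^{-1/2}$. Thus $E^*(\iota)\sigma_n\to0$ in $H^{-1/2}$, and its tangential part is $-\Div\sigma_n$. We conclude that $\sigma_n\to0$ in $\cZ$, a contradiction.

The last claim follows from the Lax--Milgram lemma, since $E$ is linear in $X$, and $G$ and $\cC$ are analytic in $C^1$.
\end{proof}

Choose coordinates $y\in\R^2$ near a point of $\Gamma$ in which the metric is Euclidean at $y=0$. We write $\eta_\lambda(y):=\eta(y/\lambda)$. Let $\Pi$ be the orthogonal projection onto the divergence-free symmetric tensors in $L_2(\R^2)$. Its symbol is $e\mapsto(n\cdot en)\,n\otimes n$, where $n:=\xi^\perp/|\xi|$. With $\odot$ denoting the symmetrized tensor product, put
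\[
\mathcal R(\eta,\zeta):=4\mu_b|D|\zeta+\kappa\Delta^2\eta-4\mu\,\Pi(\nabla\eta\odot\nabla\zeta):\nabla^2\eta .
\]
The equation $\mathcal R(\eta,\pa_t\eta)=0$ is a viscous plate equation of von K\'arm\'an type; cf.\ \cite{FK} for related models. It describes \eqref{system} at small scales.

\begin{lemma}\label{lem:limit}
Let $\eta,\zeta\in C_c^\infty(\R^2)$, $k\in\mathbb N_0$, and $h^\lambda:=\lambda^{3/2}\eta_\lambda$. Then
\begin{align}
\limsup_{\lambda\to0}\lambda^{k+1}\|\cV(h^\lambda)\|_{H^{k+1/2}}&\le c_k\|\eta\|_{H^{k+4}(\R^2)},\label{high}\\
\limsup_{\lambda\to0}\lambda\|\cV(h^\lambda)-\lambda^{-3/2}\zeta_\lambda\|_{H^{1/2}}&\le c_0\|\mathcal R(\eta,\zeta)\|_{\dot H^{-1/2}(\R^2)},\label{low}
\end{align}
where $c_k$ depends on $\eta$ only through a bound for $\|\eta\|_{C^{k+2}}$.
\end{lemma}

\begin{proof}
Let $X:=X_{h^\lambda}$, $f:=f(h^\lambda)$ and $U:=M(X)f$. We write $Z^k$ for any product of $k$ of the fields $Z_j$. We have $X\to\iota$ in $C^1$. Interpolation between $C^{k+1}$ and $C^{k+2}$ gives
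\[
\|Z^kX\|_\X\le c(1+\|\eta\|_{C^{k+2}})\lambda^{-k}.
\]
So Lemma \ref{lem:coercive} applies for small $\lambda$. By \eqref{force} and \eqref{bform},
\begin{equation}\label{fexp}
f=-\kappa\lambda^{-5/2}(\Delta^2\eta)_\lambda\nu+f(0)+f' ,
\end{equation}
where $f'$ is supported in a disc of radius $O(\lambda)$ and $Z^kf'=O(\lambda^{-2-k})$. As $L_{4/3}\subset H^{-1/2}$, the last two terms are $o(\lambda^{-k-1})$ in $H^{k-1/2}$. Writing $\Delta^2\eta=\Div\nabla\Delta\eta$, we see that the first term is bounded there by $c\lambda^{-k-1}\|\eta\|_{H^{k+4}}$.

Iterating \eqref{commute}, we find that $Z^kU$ is a sum of terms
\[
M^{(j)}(X)[Z^{k_1}X,\dots,Z^{k_j}X]\,Z^{k_0}f,\qquad k_0+\dots+k_j=k .
\]
This proves \eqref{high} for $U$. Furthermore, $\|Z^k(n_{h^\lambda}-\nu)\|_{H^1_3}=O(\lambda^{1/6-k})$, and $H^1_3$ acts by multiplication on $H^{1/2}$. So \eqref{high} follows, and in \eqref{low} we may replace $\cV(h^\lambda)$ by $\nu\cdot U$.

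Let $\varsigma\in C_c^\infty(\R^2)$ be a divergence-free symmetric tensor. Put $\tilde U:=\lambda^{-3/2}\zeta_\lambda\nu$ and $\tilde\sigma:=\lambda^{-2}\varsigma_\lambda$, and consider the defects
\[
d_1:=\tilde U-G(f-E^*\tilde\sigma),\qquad d_2:=E\tilde U-\cC\tilde\sigma .
\]
Then $L(\sigma-\tilde\sigma)=d_2-Ed_1$ and $U-\tilde U=-GE^*(\sigma-\tilde\sigma)-d_1$. Hence
\[
\|U-\tilde U\|_{H^{1/2}}\le c\big(\|d_1\|_{H^{1/2}}+\|d_2\|_\cY\big).
\]

We first estimate $d_2$. Let $\varsigma^\circ$ be the trace-free part of $\varsigma$. On a disc of radius $O(\lambda)$, which contains the support of $d_2$, we have
\[
d_2=\lambda^{-2}e_\lambda+O(\lambda^{-3/2}),\qquad e:=\nabla\eta\odot\nabla\zeta-\varsigma^\circ/(2\mu).
\]
For $v\in C_c^\infty(\R^2,\R^2)$ the tensor $\lambda^{-2}(\operatorname{sym}\nabla v)_\lambda$ equals $\Def(\lambda^{-1}v_\lambda)+O(\lambda^{-1})$. So its norm in $\cY$ is $O(\lambda^{-1/2})$. Taking the infimum over $v$ and using $\Pi\varsigma^\circ=\varsigma/2$, we obtain
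\begin{equation}\label{d2}
\limsup_{\lambda\to0}\lambda\|d_2\|_\cY\le c\|\Pi e\|_{L_2}=c\|\Pi(\nabla\eta\odot\nabla\zeta)-\varsigma/(4\mu)\|_{L_2}.
\end{equation}

We turn to $d_1$. We have $E^*\tilde\sigma=-\lambda^{-5/2}(\varsigma:\nabla^2\eta)_\lambda\nu+O(\lambda^{-2})$ on the same disc. By \eqref{fexp},
\[
\lambda(f-E^*\tilde\sigma)=\varphi\nu+o(1)\ \text{ in }H^{-1/2},\qquad\varphi:=\lambda^{-3/2}(\varsigma:\nabla^2\eta-\kappa\Delta^2\eta)_\lambda .
\]
The functions $\varphi$ are bounded and weakly null in $L_{4/3}$, and $y^\alpha\varphi\to0$ strongly. By Lemma \ref{lem:G}, $G(X)\to G(\iota)$ in norm. Freezing the symbol \eqref{symbol} at $y=0$ gives
\[
G(\iota)(\varphi\nu)=\frac{\chi\,\nu}{4\mu_b}|D|^{-1}\varphi+\sum_\alpha Q_\alpha(y^\alpha\varphi)+Q'\varphi .
\]
Here $\chi$ is a cut-off function, the $Q_\alpha$ have order $-1$, and $Q':H^{-1/2}\to H^{1/2}$ is compact. So the last two terms tend to zero in $H^{1/2}$. By scaling,
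\begin{equation}\label{d1}
\limsup_{\lambda\to0}\lambda\|d_1\|_{H^{1/2}}\le c\big\|4\mu_b|D|\zeta+\kappa\Delta^2\eta-\varsigma:\nabla^2\eta\big\|_{\dot H^{-1/2}}.
\end{equation}

Finally, the tensors $\varsigma=\operatorname{cof}\nabla^2\phi$ with $\phi\in C_c^\infty$ are dense in the range of $\Pi$. The map $\varsigma\mapsto\varsigma:\nabla^2\eta$ is continuous from $L_2$ to $L_{4/3}\subset\dot H^{-1/2}$. We let $\varsigma\to4\mu\Pi(\nabla\eta\odot\nabla\zeta)$ in \eqref{d2} and \eqref{d1} and obtain \eqref{low}.
\end{proof}

We return to the exponents $p$ and $s$ of Theorem \ref{thm:sharp}. For $a\in C_c^\infty(\R^2)$ and $R\ge1$ define the wave packets
\[
\eta^a(y):=a(y/R)\cos y_1,\qquad w[a]:=\lambda^{3/2}(\eta^a)_\lambda .
\]
For families $\varphi$ of functions on $\Gamma$ that depend on $\lambda$ and $R$ we use the seminorm
\[
\tn{\varphi}:=\limsup_{R\to\infty}\,\limsup_{\lambda\to0}\ \lambda^{s-s_p}R^{-2/p}\|\varphi\|_s .
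\]
We claim that, with constants independent of $a$,
\begin{equation}\label{packet}
\tn{w[a]}\simeq\|a\|_{L_p}.
\end{equation}
Indeed, let $\Delta^k_z$ be the difference of order $k>s$ with increment $z$. As $\lambda\to0$, the quantity $(\lambda^{s-s_p}\|w[a]\|_s)^p$ becomes comparable to $\int|z|^{-2-sp}\|\Delta_z^k\eta^a\|_{L_p}^p\,dz$. As $R\to\infty$, the quantity $R^{-2}\|\Delta_z^k\eta^a\|_{L_p}^p$ converges to $c\,|e^{iz_1}-1|^{kp}\|a\|_{L_p}^p$, and it is dominated by a multiple of $\min\{1,|z|^{kp}\}$.

\begin{lemma}\label{lem:wkb}
Let $\mathcal T$ be the Fourier multiplier with symbol $\xi_2^4/|\xi|^4$. If $a,b\in C_c^\infty(\R^2)$ satisfy
\begin{equation}\label{amp}
4\mu_bb+2\mu\,a\,\mathcal T(ab)=-\kappa a,
\end{equation}
then $\tn{\lambda^3\cV(w[a])-w[b]}=0$.
\end{lemma}

\begin{proof}
We first show that $\mathcal R(\eta^a,\eta^b)$ is bounded in $\dot H^{-1/2}$ as $R\to\infty$. In $L_2$ we have
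\[
\nabla\eta^a\odot\nabla\eta^b=\tfrac12(ab)(y/R)\,(1-\cos2y_1)\,e_1\otimes e_1+O(1).
\]
The symbol of $\Pi$ annihilates $e_1\otimes e_1$ at $\xi=\pm2e_1$. Hence
\[
\Pi(\nabla\eta^a\odot\nabla\eta^b)=\tfrac12\big[\Pi(ab\,e_1\otimes e_1)\big](y/R)+\varsigma',
\]
where $\varsigma'$ is divergence-free and bounded in $L_2$. So $\varsigma':\nabla^2\eta^a=\Div(\varsigma'\nabla\eta^a)$ is bounded in $L_2\cap\dot H^{-1}\subset\dot H^{-1/2}$.

By Plancherel's theorem, $(|D|-1)\eta^b$ is bounded in $\dot H^{-1/2}$. The same is true for all terms $R^{-j}\phi(y/R)e^{\pm iy_1}$ with $j\ge1$ and $\phi\in C_c^\infty$, which arise when derivatives fall on $a$. The $(1,1)$-entry of $\Pi(ab\,e_1\otimes e_1)$ is $\mathcal T(ab)$. Therefore
\[
\mathcal R(\eta^a,\eta^b)=\big[4\mu_bb+\kappa a+2\mu\,a\,\mathcal T(ab)\big](y/R)\cos y_1+O(1)=O(1).
\]

The $C^k$-norms of $\eta^a$ are bounded in $R$, and the $H^k$-norms of $\eta^a$ and $\eta^b$ are $O(R)$. Put $\varphi:=\lambda^3\cV(w[a])-w[b]$. For small $\lambda$, depending on $R$, Lemma \ref{lem:limit} gives
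\[
\|\varphi\|_{H^{1/2}}\le c\lambda^2,\qquad\|\varphi\|_{H^{k+1/2}}\le c_k\lambda^{2-k}R,
\]
with constants independent of $R$. We use $H^{s+1-2/p}\subset W^s_p$ and interpolate with $\theta:=(s+1/2-2/p)/k$. This yields $\|\varphi\|_s\le c_k\lambda^{s_p-s}R^\theta$. For large $k$ we have $\theta<2/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\delta,T,\Lambda$ exist, and write $\mathcal S_th_0$ for the solution. Let $t\mapsto W(t)$, $0\le t\le t_1$, be a smooth curve of smooth functions with $\|W\|_s+\|W\|_{C^1}<\delta$, and let $\lambda^3t_1\le T$. Then
\begin{equation}\label{bressan}
\|W(t_1)-\mathcal S_{\lambda^3t_1}W(0)\|_s\le\Lambda\int_0^{t_1}\|\pa_tW-\lambda^3\cV(W)\|_s\,dt ;
\end{equation}
cf.\ \cite[Theorem 2.9]{Br}. Indeed, $\Psi(t):=\mathcal S_{\lambda^3(t_1-t)}W(t)$ is continuous. By uniqueness and \eqref{lip}, as $\tau\searrow0$,
\begin{align*}
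\|\Psi(t+\tau)-\Psi(t)\|_s&\le\Lambda\|W(t+\tau)-\mathcal S_{\lambda^3\tau}W(t)\|_s\\
&=\Lambda\tau\|\pa_tW-\lambda^3\cV(W)\|_s+o(\tau).
\end{align*}

Let $a_0\in C_c^\infty(\R^2)$, and let $a(t,y)$ solve the ordinary differential equation
\begin{equation}\label{ode}
\pa_ta=-\Upsilon(a),\qquad\Upsilon(a):=\frac{\kappa a}{4\mu_b+2\mu a^2},\qquad a(0)=a_0 .
\end{equation}
This is \eqref{amp} with $b=\pa_ta$ and with $\mathcal T$ replaced by the identity. To justify the replacement we stretch the profile. Put $\phi^\epsilon(y):=\phi(\epsilon y_1,y_2)$. Then $\mathcal T\phi^\epsilon=(\mathcal T_\epsilon\phi)^\epsilon$, where $\mathcal T_\epsilon$ has the symbol $\xi_2^4/(\epsilon^2\xi_1^2+\xi_2^2)^2$. We have $0\le\mathcal T_\epsilon\le I$, and $\mathcal T_\epsilon\to I$ strongly in $L_2$ as $\epsilon\to0$. So
\[
(4\mu_b+2\mu\,a\,\mathcal T_\epsilon\,a)\,b_\epsilon=-\kappa a
\]
has a unique solution $b_\epsilon(t)\in L_2$. It is supported in $\operatorname{supp}a_0$ and converges to $-\Upsilon(a)$ in $L_2$. Differentiating the equation shows that it is bounded in every $H^k$, uniformly in $\epsilon$ and $t\le t_1$. Hence it also converges in $L_p$.

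Let $W(t):=w[a(t)^\epsilon]$. Since $s<s_p$, this curve tends to zero in $W^s_p\cap C^1$ as $\lambda\to0$, so \eqref{bressan} applies. The pair $(a^\epsilon,(b_\epsilon)^\epsilon)$ solves \eqref{amp}. By Lemma \ref{lem:wkb} and \eqref{packet},
\[
\tn{\pa_tW-\lambda^3\cV(W)}\le c\,\epsilon^{-1/p}\|\Upsilon(a)+b_\epsilon\|_{L_p}.
\]
The bounds in the proofs of \eqref{high}, \eqref{packet} and Lemma \ref{lem:wkb} are uniform in $t\in[0,t_1]$. So Fatou's lemma allows us to take both upper limits in \eqref{bressan}.

We do the same for a second solution $\bar a$ of \eqref{ode} and combine the two estimates with \eqref{lip} and \eqref{packet}. Multiplying by $\epsilon^{1/p}$ and letting $\epsilon\to0$, we find
\[
\|a(t_1)-\bar a(t_1)\|_{L_p}\le c\Lambda\|a_0-\bar a_0\|_{L_p},
\]
where $c$ does not depend on $a_0$, $\bar a_0$ or $t_1$.

Now let $a_0$ equal a constant $\alpha>1$ on a disc, and let $t_1$ be the time at which the solution of \eqref{ode} starting at $\alpha$ reaches $1$. The derivative of the time-$t_1$ map of \eqref{ode} at $\alpha$ is $\Upsilon(1)/\Upsilon(\alpha)$. Small perturbations of $a_0$ inside the disc thus give $\Upsilon(1)\le c\Lambda\Upsilon(\alpha)$. This is false for large $\alpha$.
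\end{proof}

\subsection{Round spheres}

\begin{proof}[Proof of Theorem \ref{thm:spheres}\,(ii)]
We may assume $x_0=0$. Put $\Sigma_\varrho:=\Gamma\cup\pa B_\varrho$, $u_\varrho:=u_{\Sigma_\varrho}$ and $u_0:=u_\Gamma$. Suppose that solutions exist for a sequence $\varrho\to0$.

\emph{Step 1.} As shown at the end of Section \ref{sec:con}, such a solution solves \eqref{evol}, and the small component remains a round sphere of radius $\varrho$. By Proposition \ref{prop:evol} the solution is smooth up to $t=0$. By Lemma \ref{lem:equiv} its initial normal velocity is $u_\varrho\cdot\nu$. Let $\mathbf a\in\R^3$ be the initial velocity of the centre. Then
\begin{equation}\label{rigid}
u_\varrho=\mathbf a+v\ \text{ on }\pa B_\varrho,\qquad\text{with $v$ tangential and divergence-free.}
\end{equation}

\emph{Step 2.} We claim that $u_\varrho\rightharpoonup u_0$ in $H^1_0(\Omega)$. The sphere does not contribute to the right hand side of \eqref{weak}, because $\grad F$ is constant on it. Testing with $u_\varrho$ shows that $u_\varrho$ is bounded in $V(\Gamma)$. Every weak limit solves \eqref{weak} for $\Sigma=\Gamma$ and for all $\phi\in V(\Gamma)$ that vanish near $0$. Such $\phi$ are dense in $V(\Gamma)$: cut off near $0$, correct the divergence on an annulus with Bogovski\u\i's operator, and use Hardy's inequality. This proves the claim.

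\emph{Step 3.} Let $\Theta:=Du_0(0)$, which is symmetric and trace-free. Write $x=r\omega$ with $\omega\in S^2$, and put $Y(\omega):=\omega\cdot\Theta\omega$. For a radial function $\alpha$ the field
\[
\phi[\alpha]:=\alpha\,Y\omega+\frac{(r^2\alpha)'}{6r}\nabla_{S^2}Y
\]
is divergence-free. Its surface divergence on $\pa B_\varrho$ is $-\alpha'(\varrho)Y$. For $\alpha=r,r^3,r^{-2},r^{-4}$ it is one of Lamb's solutions of the homogeneous Stokes system in $\R^3\setminus\{0\}$, with a pressure that is a radial multiple of $Y$.

Let $\alpha_\varrho:=r^{-2}-\varrho^2r^{-4}/2$ for $r\ge\varrho$, so that $\alpha_\varrho'(\varrho)=0$. Extend it to a $C^1$-function by a linear combination of $r$ and $r^3$, and let $\pi_\varrho$ be the corresponding pressure. Fix $d$ with $\bar B_{2d}\subset\Omega\setminus\Gamma$, and a radial function $\chi\in C_c^\infty(B_{2d})$ with $\chi=1$ on $B_d$. For $\varrho<d$ we have $\phi_\varrho:=\phi[\chi\alpha_\varrho]\in V(\Sigma_\varrho)$. We test \eqref{weak} with $\phi_\varrho$ and move all derivatives onto $\phi_\varrho$. This gives
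\[
0=\int_{B_{2d}\setminus B_d}u_\varrho\cdot\mathbf f_\varrho\,dx+\int_{\pa B_\varrho}u_\varrho\cdot\mathbf t\,dA,\qquad\mathbf f_\varrho:=-\mu_b\Delta\phi_\varrho+\nabla(\chi\pi_\varrho).
\]
The density $\mathbf t$ consists of the stress jump and the viscous surface force of $\phi_\varrho$. It is linear in $\Theta$ and $O(3)$-equivariant, so $\mathbf t=c_1Y\omega+c_2\nabla_{S^2}Y$. Being odd, it is orthogonal to $\mathbf a$. It is also orthogonal to $v$. By \eqref{rigid} the surface integral vanishes. Letting $\varrho\to0$ and using Step 2, we obtain
\[
\int_{B_{2d}\setminus B_d}u_0\cdot\mathbf f_0\,dx=0,
\]
where $\mathbf f_0$, $\phi_0$ and $\pi_0$ belong to $\alpha_0=r^{-2}$.

\emph{Step 4.} The field $\phi[r^{-2}]=x\,(x\cdot\Theta x)/|x|^5$ is a nonzero multiple of $\Theta_{jk}\pa_k\mathsf G_{\cdot j}$, where $\mathsf G$ is the Stokeslet. Hence, in the sense of distributions, $\Div\phi_0=0$ and
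\[
-\mu_b\Delta\phi_0+\nabla(\chi\pi_0)=\mathbf f_0\,1_{B_{2d}\setminus B_d}+c_3\,\Theta\nabla\delta_0,\qquad c_3\ne0 .
\]
We apply this identity to $u_0$, which is a smooth solution of the homogeneous Stokes system in $B_{2d}$. The left hand side gives zero, and so does the first term on the right. Therefore $|\Theta|^2=\Theta:\nabla u_0(0)=0$, contrary to the assumption.
\end{proof}

\appendix

\section{Product estimates}\label{app:prod}

Let $\Delta_j$ be the Littlewood--Paley blocks on $\R^2$ and $S_j$ their partial sums. We use Bony's decomposition $ab=T_ab+T_ba+R(a,b)$, where $T_ab=\sum_jS_{j-1}a\,\Delta_jb$; see \cite[Chapter 2]{BCD}. The terms of $T$ have frequencies in dyadic annuli, and those of $R$ in dyadic balls.

\begin{proof}[Proof of Lemma \ref{lem:E}]
Cut-off functions and Christoffel symbols produce only admissible lower order terms. So we may work on $\R^2$. We normalize all norms to one and write $(c_j)$ for bounded sequences in $\ell_p$. In both settings $\|\Delta_j\pa X\|_{L_\infty}\le c\,2^{-j/2}$ and $\|S_j\pa^2X\|_{L_\infty}\le c\,2^{j/2}$. In (II) the first bound holds with a summable factor.

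For the first estimate we write
\[
\pa_\alpha X\cdot\pa_\beta U=\pa_\beta\big(T_{\pa_\alpha X}U\big)-T_{\pa_\alpha\pa_\beta X}U+T_{\pa_\beta U}\pa_\alpha X+R(\pa_\alpha X,\pa_\beta U).
\]
After symmetrization the first term is $\Def v$ with $v_\alpha:=T_{\pa_\alpha X}U\in W^r_p$. Since $r<1$, we have $\|S_j\pa U\|_{L_p}\le c_j2^{j(1-r)}$. So the $j$-th summand of each of the other three terms is bounded in $L_p$ by $c_j2^{-j(r-1/2)}$. Hence both paraproducts lie in $W^{r-1/2}_p$. The same holds for $R$: in (I) because $r>1/2$, and in (II) because of the summable factor.

For the second estimate we write
\begin{align*}
\pa_\beta(\sigma^{\alpha\beta}\pa_\alpha X)={}&T_{\pa_\alpha X}\pa_\beta\sigma^{\alpha\beta}+T_{\pa_\alpha\pa_\beta X}\sigma^{\alpha\beta}\\
&+\pa_\beta\big(T_{\sigma^{\alpha\beta}}\pa_\alpha X+R(\sigma^{\alpha\beta},\pa_\alpha X)\big).
\end{align*}
The first term is bounded in $W^{r-1}_p$ by $c\|X\|_{C^1}\|\Div\sigma\|_{r-1}$. The remaining terms involve only $\|X\|_\X\|\sigma\|_{r-1/2}$. The second lies in $W^{r-1}_p$, and $R(\sigma,\pa X)\in W^r_p$ because $r>0$.

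It remains to see that $T_\sigma\pa X\in W^r_p$. In (II) this follows from $\|S_j\sigma\|_{L_2}\le c$. In (I) we use $r<1/2+2/p$. Bernstein's inequality gives $\|S_j\sigma\|_{L_\infty}\le c\,2^{j(1/2+2/p-r)}$, while $\|\Delta_j\pa X\|_{L_p}\le c_j2^{-j(1/2+2/p)}$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $t>0$, $n>t+5/2$, $0\le j_i\le2$ and $\sum_ij_i\le3$. Then
\[
\Big\|\prod_i\nabla^{j_i}z_i\Big\|_t\le c\sum_i\|z_i\|_n\prod_{l\ne i}\|z_l\|_{C^{1/2}}.
\]
\end{lemma}

\begin{proof}
By the fractional Leibniz rule it suffices to bound products of the norms $\|z_i\|_{B^{a_i}_{p/\theta_i,1}}$. Here $a_i=j_i+t$ for one index, $a_i=j_i$ for the others, and we are free to choose $\theta_i>0$ with $\sum_i\theta_i=1$. We have $\sum_i(a_i-1/2)_+\le t+2<n-1/2$. So we can arrange $a_i<1/2+\theta_i(n-1/2)$ for all $i$. H\"older's inequality on dyadic blocks then gives
\[
\|z_i\|_{B^{a_i}_{p/\theta_i,1}}\le c\|z_i\|_{C^{1/2}}^{1-\theta_i}\|z_i\|_n^{\theta_i}.
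\]
We conclude with Young's inequality.
\end{proof}

\section{Limits of elliptic operators}

\begin{lemma}\label{lem:psdo}
Let $t\in\R$ and $k\in\mathbb N_0$. Let $P_n$ be classical pseudo-differential operators of order $k$ on a vector bundle over $\Gamma$, with Hermitian principal symbols $p_n$. Assume that on $\{|\xi|=1\}$, uniformly in $n$, we have $p_n\ge c_0>0$ and each $\xi$-derivative of $p_n$ is bounded. Let $P\in\cL(W^{t+k}_p,W^t_p)$, and assume that the distance from $P-P_n$ to the compact operators tends to zero.

Then $P$ is a Fredholm operator of index zero. If $k\ge1$, then $-P$ generates an analytic semigroup on $W^t_p$ with domain $W^{t+k}_p$.
\end{lemma}

\begin{proof}
We first show that for $\operatorname{Re}z\ge0$
\begin{equation}\label{apriori}
\|u\|_{t+k}\le c\|(z+P_n)u\|_t+c_n\|u\|_{t+k-1/4},
\end{equation}
where $c$ is independent of $n$ and $z$, and $c_n$ is independent of $z$. Commutators with a fixed partition of unity have order $k-1$ and do not involve $z$. So we may work on $\R^2$ with an operator $a(x,D)$, where $a$ is an extension of $p_n$ with the same bounds.

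For $j\ge1$ let $\tilde\varphi_j$ be a dyadic cut-off function that equals $1$ on the spectrum of $\Delta_j$, and put $b_j:=(z+a)^{-1}\tilde\varphi_j$. The kernel of $b_j(x,D)$ is bounded by $c\,2^{j(2-k)}(1+2^j|x-y|)^{-3}$. Only $\xi$-derivatives enter this bound, so the norm of $b_j(x,D)$ on $L_p$ is at most $c\,2^{-jk}$ with $c$ independent of $n$ and $z$.

For fixed $n$, the operators $b_j(x,D)(z+a(x,D))-\tilde\varphi_j(D)$ form a bounded family of order $-1$. Likewise, the operators $2^{j(t+1/2)}[a(x,D),\Delta_j]$ form a bounded family of order $t+k-1/2$. Applying the first family to $\Delta_ju$, we get
\[
2^{jk}\|\Delta_ju\|_{L_p}\le c\|\Delta_j(z+a(x,D))u\|_{L_p}+c_n2^{-j(t+1/4)}\|u\|_{t+k-1/4}.
\]
We multiply by $2^{jt}$ and sum in $\ell_p$. This proves \eqref{apriori}.

Fix $n$ so large that $P-P_n$ is the sum of a compact operator and an operator of norm less than $1/(4c)$. By Ehrling's lemma, \eqref{apriori} holds, with other constants, for all operators on the segment from $P_n$ to $P$. These operators are therefore semi-Fredholm and have the same index. The index of $P_n$ is zero, because its principal symbol is positive definite.

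If $k\ge1$, interpolation gives
\[
|z|\,\|u\|_t+\|u\|_{t+k}\le c\|(z+P)u\|_t
\]
for $\operatorname{Re}z\ge0$ and large $|z|$. Since $z+P$ has index zero, it is invertible for these $z$. This is the resolvent estimate for an analytic semigroup.
\end{proof}

\end{document}
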